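\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\gap}{\vspace{0.2cm}}

\begin{document}
\begin{center}
{\bf Poisson deformations and product decompositions\\ of symplectic resolutions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\begin{center}
{\bf \S 1. Introduction}
\end{center}

Let $X=\Spec R$ be a conical symplectic variety of dimension $2n$. Thus $X$ has symplectic singularities, $R=\bigoplus_{k\geq 0}R_k$ with $R_0=\C$, and the symplectic form $\omega$ is homogeneous of some weight $l>0$. Let $\pi:Y\to X$ be a projective crepant resolution. Together with its $\C^*$-action and its symplectic form, $Y$ is called a {\em conical symplectic resolution of weight $l$}. Products and isomorphisms are always meant to respect the action and the form.

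Put $H:=H^2(Y,\C)$ and let $f:\cY\to H$ be the universal Poisson deformation of $Y$. Namikawa [Na 1] proved that the points $t\in H$ with non-affine fibre $\cY_t$ form a finite union of rational hyperplanes. He also proved that the chambers of this arrangement are the ample cones of the crepant resolutions of $X$ and their translates under a Weyl group. We write $\cA$ for the arrangement and call its members {\em walls}.

For the Springer resolution of a semisimple Lie algebra the walls are the root hyperplanes, and in general $\cA$ serves as the root system of $Y$. The first step in the structure theory of semisimple Lie algebras is that the algebra splits as soon as its root system does. The aim of this article is to find the corresponding statement for symplectic resolutions.

By a {\em splitting} of $\cA$ we mean a decomposition $H=H_1\oplus H_2$ into nonzero rational subspaces such that every wall contains $H_1$ or $H_2$. We call $\cA$ {\em irreducible} if $H\neq 0$ and there is no splitting. A product decomposition of $Y$ clearly decomposes $\cA$. The difficulty in the converse is that $\cA$ only records compact curves, and no compact curve passes through a general point of $Y$. For crepant resolutions that are not symplectic the converse is false (Example 13).

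Two more objects enter the statement. Given a splitting, the nef cone of $Y$ is the product of a face in $H_1$ and a face in $H_2$. We denote by $\varphi_i:Y\to V_i$ the contractions over $X$ defined by these faces. Next, let $Z$ be the spectrum of the Cox ring of $\cY$. It is an affine Poisson variety (Lemma 1), called the {\em Hamiltonian Cox space} by Bellamy, Craw and Schedler (see [B-G]).
\gap

{\bf Main Theorem}.

(i) {\em Assume that $l=1$. For every splitting $H=H_1\oplus H_2$ of $\cA$ there is a unique decomposition
$$Y=Y_1\times Y_2$$
into conical symplectic resolutions with $H^2(Y_i,\C)=H_i$. Every decomposition into two factors of positive dimension arises in this way. Consequently $Y$ is, in exactly one way, a product of conical symplectic resolutions with irreducible arrangements.}

(ii) {\em Let $l$ be arbitrary. For every splitting of $\cA$ the map}
$$(\varphi_1,\varphi_2):Y\to V_1\times_X V_2$$
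{\em is finite and surjective. In particular every fibre of $\pi$ is a finite cover of the product of the corresponding fibres of $V_1$ and $V_2$.}

(iii) {\em Let $l$ be arbitrary. The group generated by the Hamiltonian $\mathbf{G}_a$-actions on $Z$ has an open orbit whose complement has codimension at least two.}
\gap

A conical structure of weight one exists on cotangent bundles of flag varieties, on quiver varieties of quivers without loops, and on many other standard examples (Example 12). We have not been able to remove this hypothesis from (i). For $l\geq 2$ we prove only (ii) and (iii), and it remains open whether a splitting forces $Y$ to be a product.

The proof of (i) rests on symmetries of $Z$ which do not preserve the period $t$, and so are not visible on $Y$. In each line bundle on $\cY$ we look at the sections of the smallest possible degree. Their Hamiltonian flows are $\mathbf{G}_a$-actions. Since the chambers fill the whole of $H^2(Y,\mathbf{R})$, these actions have an open orbit. Two such sections Poisson commute when their classes lie in the same closed chamber. So a splitting of $\cA$ gives two commuting groups, and their orbits split the tangent bundle. Part (iii) is the form that the open orbit statement takes in arbitrary weight. Part (ii) is proved separately, by deforming rational curves in $\cY$.
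\gap

{\bf Example}. Let $Y=T^*\PP^n$, with $\C^*$ scaling the fibres. Then $Z=\C^{2n+2}$, with Darboux coordinates $x_0,\dots,x_n$ of class $1$ and degree $0$, and $y_0,\dots,y_n$ of class $-1$ and degree $1$. The period is $t=\sum x_jy_j$, up to a constant. The two chambers correspond to $\{x\neq 0\}/\C^*$ and $\{y\neq 0\}/\C^*$. The sections of smallest degree are the forms in $x$ for the positive chamber and the forms in $y$ for the negative one. The flows of the $x_j$ only move the cotangent directions. The flows of the $y_j$, which come from the flop, supply the remaining translations of $Z$. For a product of two such varieties, the two groups of translations recover the factors.
\gap

The closest earlier result known to us is Nagaoka's decomposition theorem for hypertoric varieties [Nag], where the factors are read off from the defining matrix. Crepant resolutions of a variety already known to be a product were studied by Fu and Namikawa [F-N]. We use several known ideas. The symplectic form on a line bundle over a twistor deformation is due to Kaledin [Ka 1]. The open cotangent bundle inside a resolution of weight one appears in [Fu] (see also [Zi]). Estimating families of rational curves inside a deformation of a symplectic variety is a standard device (cf. [Wi]).
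\gap

\begin{center}
{\bf \S 2. Proof of Main Theorem}
\end{center}

Put $\rho=\dim H$ and $\cX'=\Spec\Gamma(\cY,\cO_{\cY})$. We use the following facts from [Na 1, \S 2].
\gap

(P1) The map $f$ is smooth, $\C^*$-equivariant and a $C^\infty$-fibre bundle. Linear functions on $H$ have degree $l$. The variety $\cX'$ is a positively graded cone and $\cY\to\cX'$ is a projective crepant resolution, birational on each fibre. There is a relative symplectic form $\omega_{\cY}$ of weight $l$ whose class on $\cY_t$ is $t$.

(P2) Each chamber $C$ of $\cA$ is the ample cone of a projective crepant resolution $\cY_C\to\cX'$. It is isomorphic to $\cY$ in codimension one, and $\cY_C\to H$ again has the properties (P1).
\gap

In particular $t\cdot\Gamma=0$ for every compact curve $\Gamma$ in the fibre of $\cY_C$ over $t$. We have $H^j(\cY,\cO_{\cY})=0$ for $j>0$. By the base point free theorem, a nef line bundle on $\cY_C$ has a globally generated multiple. By the same theorem, a line bundle of degree zero on all compact curves descends to the cone $\cX'$, hence is trivial. So $\Lambda:=\mathrm{Pic}(\cY)$ is a lattice in $H$, and the intersection of all walls is $0$. The same remarks apply to line bundles on $Y$.
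\gap

{\bf The Hamiltonian Cox space}. Let
$$\cR=\bigoplus_{\chi\in\Lambda}\Gamma(\cY,L_\chi),\qquad Z=\Spec\cR,\qquad T=\mathrm{Hom}(\Lambda,\C^*).$$
The ring $\cR$ is finitely generated [BCHM] and factorial ([EKW], [ADHL, \S 1.5]). A unit of $\cR$ is $\Lambda$-homogeneous and trivializes its line bundle, so it is a constant. The universal $T$-torsor $Z_C\to\cY_C$ is an open subset of $Z$ whose complement has codimension at least two [ADHL, \S 1.6].

Choose $\C^*$-linearizations of the members of a basis of $\Lambda$. Then $\cR$ is graded by $\Lambda\times\mathbf{Z}$. The word {\em homogeneous} will refer to this grading, whose two components we call the {\em class} and the {\em degree}. Let $\mu:Z\to H$ be the map induced by $f$. We identify $\ft=\mathrm{Lie}(T)$ with $H^*$.
\gap

{\bf Lemma 1}. {\em There is a $T$-invariant symplectic form $\Omega$ of weight $l$ on $Z_{reg}$ for which a nonzero multiple of $\mu$ is a moment map, and whose reductions are the forms $\omega_{\cY}|_{\cY_t}$.}
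\gap

{\em Proof}. Take $C$ with $\cY_C=\cY$. Let $\chi_1,\dots,\chi_\rho$ be a basis of $\Lambda$ and write $t=\sum t_j\chi_j$. On an affine cover of $\cY$ let $z^j_a$ be fibre coordinates of $Z_C$, with transition functions $g^j_{ab}$.

Since $f$ is a fibre bundle, its Gauss--Manin system is a vector bundle. So the relative de Rham cohomology $\mathbf{H}^2(\cY,\Omega^\bullet_{\cY/H})$ is a locally free $\C[H]$-module with fibres $H^2(\cY_t,\C)$. By (P1) the classes of $\omega_{\cY}$ and $\sum t_jc_1(L_{\chi_j})$ agree on every fibre, hence they are equal. Now $c_1(L_{\chi_j})$ is represented by a constant multiple of $d\log g^j_{ab}$, and $H^1(\cY,\cO_{\cY})=0$. Therefore there are relative $1$-forms $\vartheta_a$ with $d\vartheta_a=\omega_{\cY}$, and a constant $c\neq 0$, such that the forms
$$\vartheta_a+c\sum_j t_j\,d\log z^j_a$$
glue to a $T$-invariant $1$-form on $Z_C$ relative to $H$.

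The obstruction to lifting it to an absolute $T$-invariant $1$-form $\Theta$ lies in $H^1(\cY,f^*\Omega^1_H)=0$. A lift satisfies $\Theta(\xi)=c\langle\mu,\xi\rangle$ for $\xi\in\ft$, and $d\Theta$ restricts to the pull-back of $\omega_{\cY}$ on each fibre of $\mu$. Both properties survive when we replace $\Theta$ by its component of weight $l$. Put $\Omega=d\Theta$. Then $\iota_\xi\Omega=-c\,d\langle\mu,\xi\rangle$.

A vector in the kernel of $\Omega$ is killed by $d\mu$. As $\omega_{\cY}$ is nondegenerate, it is then the value of some $\xi\in\ft$. As $\mu$ is a submersion on $Z_C$, we get $\xi=0$. So $\Omega$ is symplectic on $Z_C$, and it extends to a symplectic form on $Z_{reg}$ across codimension two. Q.E.D.
\gap

Thus $\cR$ has a Poisson bracket of class $0$ and degree $-l$.

Fix a chamber $C$. Every point of $\cY_C$ has a limit under $\lambda\in\C^*$ as $\lambda\to 0$. By [BB] there is a unique fixed component $F_C$ whose attracting set is open. It is smooth and projective and lies in the central fibre. Let $\hat F_C\subset Z_C$ be its inverse image. The group $\C^*$ acts on $\hat F_C$ through a cocharacter of $T$, that is, through a linear function $w_C:\Lambda\to\mathbf{Z}$. Composing with the inverse cocharacter we get a {\em twisted action} of $\C^*$ on $Z$ which fixes $\hat F_C$ pointwise. If $s\in\cR$ has class $\chi$ and degree $k$, its twisted degree is
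$$d_C(s)=k-w_C(\chi).$$

The tangent weights of the twisted action along $\hat F_C$ are nonnegative. Hence the attracting set $U_C\subset Z_C$ of $\hat F_C$ is open, and the limit map
$$p_C:U_C\to\hat F_C$$
is a bundle of affine spaces. The form $\Omega$ has twisted weight $l$, so it pairs the tangent weights $k$ and $l-k$. In particular all these weights lie between $0$ and $l$.
\gap

{\bf Lemma 2}. {\em Let $s\in\cR$ be nonzero and homogeneous.}

(a) {\em We have $d_C(s)\geq 0$. Equality holds if and only if $s$ is constant on the fibres of $p_C$. If $d_C(s)>0$, then $s$ vanishes on $\hat F_C$.}

(b) {\em If $d_C(s)<l$, then $\{s,\cdot\,\}$ is a locally nilpotent derivation of $\cR$, and it is tangent to the fibres of $p_C$.}

(c) {\em If $\chi\in\Lambda\cap\overline{C}$, then for some $m>0$ the homogeneous sections of $L_{m\chi}$ with $d_C=0$ have no common zero on $F_C$. The number $w_C(\chi)$ is the same for all chambers $C$ whose closure contains $\chi$.}
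\gap

{\em Proof}. Part (a) holds because the twisted action contracts the fibres of $p_C$. In (b) the derivation strictly lowers the twisted degree. So it is locally nilpotent by (a), and it kills every local function pulled back from $\hat F_C$.

In (c), choose $m$ with $L_{m\chi}$ globally generated on $\cY_C$. The first claim follows from (a). It shows that $w_C(\chi)$ is the minimum of $\deg(s)/m$, taken over all $m>0$ and all nonzero homogeneous $s$ of class $m\chi$. This description does not involve $C$. Q.E.D.
\gap

We recall some properties of groups generated by additive groups.
\gap

{\bf Theorem} ([AFKKZ, \S 1.1]). {\em Let $G$ be a group of automorphisms of an irreducible variety, generated by algebraic $\mathbf{G}_a$-subgroups. Each $G$-orbit is locally closed and is the image of an affine space. Its tangent spaces are spanned by the vector fields of the $G$-conjugates of the generating subgroups. There is an open orbit if every $G$-invariant rational function is constant.}
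\gap

The next proposition is the point at which we need all the chambers.
\gap

{\bf Proposition 3}. {\em Let $S$ be a set of nonzero homogeneous elements of $\cR$, and put $S_C=\{s\in S;\ d_C(s)<l\}$. Assume that}

(a) {\em $S$ is the union of the $S_C$, and}

(b) {\em for every $C$ there is a point of $U_C$ at which the Hamiltonian vectors of $S_C$ span the tangent space of the fibre of $p_C$.}

{\em Then the group $G$ generated by the Hamiltonian flows of $S$ has an open orbit $O\subset Z$, and $Z\setminus O$ has codimension at least two. The Hamiltonian vector fields of the Lie algebra $\fl\subset\cR$ generated by $S$ span the tangent bundle of $O$.}
\gap

{\em Proof}. The flows are $\mathbf{G}_a$-actions by Lemma 2(b). We first show that $\cR^G=\C$. This ring is the Poisson centralizer of $S$, so it is graded. Let $h\neq 0$ be an element of it of class $\chi$ and degree $k$. By (b), $h$ is constant along the fibres of $p_C$ on an open subset of $U_C$, hence on all of $U_C$. Therefore
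$$k=w_C(\chi)\quad\mbox{for every chamber } C.$$
Choose $C$ with $-\chi\in\overline{C}$. By Lemma 2(c) there is a nonzero $h'$ of class $-m\chi$ and degree $w_C(-m\chi)=-mk$. Then $h^mh'$ has class $0$ and degree $0$, so it is a nonzero constant. Hence $h$ is a unit, and $h\in\C$.

Since $\cR$ is factorial with constant units and $\mathbf{G}_a$ has no characters, the equation of a $G$-stable prime divisor is $G$-invariant. So there is no $G$-stable prime divisor. As $G$ is generated by connected groups, it preserves each component of a $G$-stable closed set. It follows that a $G$-invariant rational function has neither zeros nor poles, and is constant. Thus there is an open orbit $O$, and its complement contains no divisor.

Finally, $G$ preserves $\fl$, because $\exp(c\{s,\cdot\,\})$ applied to an element of $\fl$ is a finite sum of brackets. So every conjugate of a generating subgroup is the flow of an element of $\fl$. This gives the last assertion. Q.E.D.
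\gap

{\em Proof of} (iii). Let $S$ consist of all nonzero homogeneous $s$ with $d_C(s)<l$ for some $C$. Take $z\in\hat F_C$. Since $Z$ is affine, the differentials of the homogeneous functions with $d_C=k$ span the part of weight $k$ of the cotangent space at $z$. Their Hamiltonian vectors span the tangent directions of weight $l-k$. For $0\leq k<l$ we obtain all directions of positive weight, and these form the tangent space of $p_C^{-1}(z)$. So Proposition 3 applies. The group generated by all Hamiltonian $\mathbf{G}_a$-actions contains $G$. Q.E.D.
\gap

{\bf Weight one}. From now on we fix a splitting $H=H_1\oplus H_2$. Every chamber is a product $C=C_1\times C_2$ of chambers in $(H_1)_{\mathbf R}$ and $(H_2)_{\mathbf R}$, and every such product is a chamber. Until the end of the proof of (i) we assume that $l=1$.

Call a nonzero homogeneous element $s$ of class $\chi$ {\em minimal} if $d_C(s)=0$ for a chamber $C$ with $\chi\in\overline{C}$. By Lemma 2(c) this then holds for every such chamber. Let $S_i$ be the set of minimal elements with class in $H_i$, and let $\fl_i$ be the Lie algebra that it generates.
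\gap

{\bf Lemma 4}. {\em We have $\{\fl_1,\fl_2\}=0$, and $S=S_1\cup S_2$ satisfies the assumptions of Proposition 3.}
\gap

{\em Proof}. Let $s_i\in S_i$ have class in $\overline{C_i}$. Both classes lie in the closure of $C=C_1\times C_2$, so $d_C(s_1)=d_C(s_2)=0$. The bracket $\{s_1,s_2\}$ has twisted degree $-1$, and it vanishes by Lemma 2(a). The Jacobi identity gives $\{\fl_1,\fl_2\}=0$.

Assumption (a) is clear. For (b), fix $C=C_1\times C_2$. Choose finitely many classes in $\Lambda\cap(\overline{C_1}\cup\overline{C_2})$ which span $H$ and whose sum lies in $C$. After passing to multiples, the minimal sections of each class have no common zero on $F_C$. They define a map from $F_C$ to a product of projective spaces, which is finite because the sum of the classes is ample. Since the classes span $H$, the same sections, regarded as functions on $\hat F_C$, define a map with finite fibres.

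Hence their differentials span a space of dimension $\dim\hat F_C$ at a general point of $U_C$, and so do their Hamiltonian vectors. These vectors are tangent to the fibre of $p_C$. As $l=1$, the only tangent weights along $\hat F_C$ are $0$ and $1$, and they have equal multiplicity. So the fibre also has dimension $\dim\hat F_C$. Q.E.D.
\gap

{\bf Lemma 5}. {\em There is a $\C^*$-invariant, $\omega$-orthogonal decomposition $T_Y=\mathcal{T}_1\oplus\mathcal{T}_2$ into integrable subbundles with the following property. For $\chi\in\Lambda\cap H_1$ the line bundle $L_\chi|_Y$ has a holomorphic connection along $\mathcal{T}_2$, and the same holds with $1$ and $2$ exchanged.}
\gap

{\em Proof}. Let $O$ be the open orbit given by Lemma 4 and Proposition 3. Let $E_i\subset T_O$ be spanned by the Hamiltonian vector fields of $\fl_i$. Then $E_1+E_2=T_O$ and $\Omega(E_1,E_2)=0$. As $\Omega$ is nondegenerate, the sum is direct and $E_1=E_2^\perp$. Each $E_i$ is integrable because $\fl_i$ is a Lie algebra, and it is $T\times\C^*$-invariant because $\fl_i$ is graded. The projector onto $E_1$ extends across codimension two. So the decomposition extends to $Z_{reg}$ with all these properties.

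Let $\ft_1\subset\ft$ be the annihilator of $H_2$, and $\ft_2$ that of $H_1$. The vector fields of $\ft_1$ kill $\fl_2$, so they lie in $E_2^\perp=E_1$. In the same way $\ft_2\subset E_2$.

Take $C$ with $\cY_C=\cY$, so that $Y=(\mu^{-1}(0)\cap Z_C)/T$. On $\mu^{-1}(0)\cap Z_C$ we have
$$\ft^\perp/\ft=(\ft_1^\perp\cap E_1)/\ft_1\ \oplus\ (\ft_2^\perp\cap E_2)/\ft_2 .$$
This descends to an invariant orthogonal decomposition of $T_Y$. The summand $\mathcal{T}_i$ is integrable, because its inverse image is $(E_i\cap\ker d\mu)+\ft$. Finally, $E_2\cap\ker d\mu$ lifts the vectors of $\mathcal{T}_2$ to the torsor, equivariantly and uniquely up to $\ft_2$. Every $\chi\in H_1$ vanishes on $\ft_2$, so this is a connection on $L_\chi|_Y$ along $\mathcal{T}_2$. Q.E.D.
\gap

{\bf Proposition 6}. {\em There is a decomposition $X=X_1\times X_2$ into normal cones such that, on a dense open subset, $\mathcal{T}_i$ is the tangent bundle of the $i$-th factor and $\omega$ is a sum of forms pulled back from the factors.}
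\gap

{\em Proof}. Let $e$ be the vector field of the $\C^*$-action on $Y$. Decompose $e=e_1+e_2$ and $\omega=\omega_1+\omega_2$ according to Lemma 5. In local coordinates adapted to the two foliations, the components of $d\omega_1$ and $d\omega_2$ have different types. So each $\omega_i$ is closed, and $\omega_i=d\iota_{e_i}\omega$.

Let $F\subset Y$ be the fixed component with open attracting set $U$. It equals $F_C$ for $\cY_C=\cY$. All normal weights of $F$ are $1$. So $U$ is a vector bundle over $F$, which $\omega$ identifies with $T^*F$. The $1$-form $\iota_e\omega$ has weight one and kills $e$. It is therefore the tautological form, and $\omega|_U$ is the canonical symplectic form.

The orbit $O$ is the image of an affine space and dominates $F$ by a rational map. So $F$ is rationally connected. The parts of weight zero of $\mathcal{T}_1|_F$ and $\mathcal{T}_2|_F$ are complementary integrable subbundles of $T_F$. By a theorem of H\"oring [H\"o], a rationally connected projective manifold whose tangent bundle is a sum of two integrable subbundles is a product, compatibly with the sum. Thus $F=F_1\times F_2$ and
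$$U=T^*F_1\times T^*F_2 .$$

The vector field $e_i$ is $\C^*$-invariant and vanishes on $F$. So on $U$ it is vertical and linear, and is determined by its linear part along $F$. That linear part is the projection of the normal bundle onto its part in $\mathcal{T}_i$, which is dual to $T_{F_i}$. Hence $e_i$ generates the scaling of the fibres of $T^*F_i$, and $\omega_i$ is the canonical form of $T^*F_i$.

The $e_i$ are regular on all of $Y$, so they preserve the subring $R\subset\cO(U)$. We obtain a bigrading $R=\bigoplus_{a,b\geq 0}R_{a,b}$. The resulting action of $(\C^*)^2$ on $X$ lifts to $Y$ (cf. [Na 2, Proposition A.7]). Put
$$R^{(1)}=\bigoplus_aR_{a,0}=R\cap\cO(T^*F_1),\qquad R^{(2)}=\bigoplus_bR_{0,b}=R\cap\cO(T^*F_2).$$
These are rings of $\C^*$-invariants, so the $X_i=\Spec R^{(i)}$ are normal varieties. We show that $\psi:X\to X_1\times X_2$ is finite and birational.

For finiteness it is enough that the fibre of $\psi$ over the vertex is the vertex. If it is not, Borel's fixed point theorem gives in this fibre a $\C^*$-orbit of a point $x\neq 0$ which is stable under $(\C^*)^2$. Some nonconstant $h\in R_{a,b}$ does not vanish at $x$, and necessarily $a>0$ and $b>0$. The stabilizer of $x$ is one-dimensional and fixes $h$. So it contains the subgroup $\{(\lambda^b,\lambda^{-a})\}$. This subgroup fixes some point $y\in\pi^{-1}(x)$, and then
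$$b\,e_1(y)=a\,e_2(y)\in\mathcal{T}_1\cap\mathcal{T}_2=0 .$$
Thus $e(y)=0$. This forces $x=0$, a contradiction.

So $\psi$ is finite, and a comparison of dimensions gives $\dim X_i=\dim T^*F_i$. Any $g\in\C(T^*F_i)$ is therefore algebraic over $R^{(i)}$. Choose $0\neq r\in R^{(i)}$ with $rg$ integral over $R^{(i)}$. Then $rg\in R$ by normality, so $rg\in R^{(i)}$. Hence $\C(X_i)=\C(T^*F_i)$ and $\psi$ is birational. Since $X_1\times X_2$ is normal, $\psi$ is an isomorphism. Q.E.D.
\gap

{\em Proof of} (i). A general fibre $Y_1'$ of $Y\to X_2$ is a leaf of $\mathcal{T}_1$, so it is a projective symplectic resolution of $X_1$. Define $Y_2'$ in the same way. Then $Y_1'\times Y_2'$ and $Y$ are crepant resolutions of $X$, and are isomorphic in codimension one. We have $H^1(Y_i',\Q)=0$, because $X_i$ is contractible and has rational singularities. By the K\"unneth formula, a suitable ample line bundle on $Y$ corresponds to a line bundle $M_1\boxtimes M_2$. Therefore
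$$Y=\mathrm{Proj}\bigoplus_{m\geq 0}\Gamma(Y_1',M_1^m)\otimes\Gamma(Y_2',M_2^m)=Y_1\times Y_2,$$
where $Y_i=\mathrm{Proj}\bigoplus_m\Gamma(Y_i',M_i^m)$; these algebras are finitely generated by [BCHM]. As $Y$ is smooth and symplectic, each $Y_i\to X_i$ is a conical symplectic resolution with the form $\omega_i$.

Let $\chi\in\Lambda\cap H_1$. By Lemma 5, $L_\chi$ has a holomorphic connection on $\{pt\}\times Y_2$. So it has degree zero on all compact curves there, and it is trivial there. Thus $H_1\subset H^2(Y_1,\C)$, and likewise $H_2\subset H^2(Y_2,\C)$. Both inclusions are equalities because $H=H_1\oplus H_2$.

For uniqueness, consider any decomposition $Y=Y_1\times Y_2$ with $H^2(Y_i,\C)=H_i$. Then $F=F_1\times F_2$, where $F_i\subset Y_i$ is the fixed component with open attracting set. The projection $F\to F_i$ is the contraction defined by an interior class of the face of the nef cone in $H_i$. So it depends only on the splitting, and so does the subring $\cO(Y_i)=R\cap\cO(T^*F_i)$.

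Conversely, let $Y=Y_1\times Y_2$ with $\dim Y_i>0$. The fixed component $F_i$ is a projective Lagrangian of positive dimension, so $H^2(Y_i,\C)\neq 0$. The universal Poisson deformation of $Y$ is the product of those of the $Y_i$, and a product is affine exactly when both factors are. So the subspaces $H^2(Y_i,\C)$ form a splitting, and $\cA$ induces on them the arrangements of the $Y_i$.

An arrangement whose walls intersect in $0$ has a unique decomposition into irreducible ones, given by the connected components of its matroid. The last assertion of (i) follows. Q.E.D.
\gap

{\bf Corollary 7}. {\em Let $Y$, $Y'$, $Y''$ be conical symplectic resolutions of weight one. If $Y\times Y'\cong Y\times Y''$, then $Y'\cong Y''$. If $Y$ has exactly $b_2(Y)$ walls, then it is a product of resolutions with $b_2=1$.}
\gap

{\em Proof}. The first claim follows from the uniqueness of the factors. In the second, the walls are the coordinate hyperplanes of a basis of $H$. Q.E.D.
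\gap

{\bf Arbitrary weight}. We now drop the assumption on $l$. Write the ample cone of $Y$ as $C_1\times C_2$ and choose $\theta_i\in\Lambda\cap C_i$. Then $\theta_i$ is nef and defines $\varphi_i$. The sum $\theta=\theta_1+\theta_2$ is ample, so $(\varphi_1,\varphi_2)$ is finite.

A nonzero effective curve class $\beta$ is {\em of type} 1 if $\theta_2\cdot\beta=0$, {\em of type} 2 if $\theta_1\cdot\beta=0$, and {\em mixed} otherwise. So $\varphi_2$ contracts the curves of type 1, and $\varphi_1$ those of type 2.
\gap

{\bf Lemma 8}. {\em Let $t=t'+t''$ with $t'\in H_1$ and $t''\in H_2$. Then $t'\cdot\Gamma=t''\cdot\Gamma=0$ for every compact curve $\Gamma\subset\cY_t$.}
\gap

{\em Proof}. Suppose that the chambers $C$ and $C'$ share a facet spanning the wall $M$. A curve of $\cY_C$ or $\cY_{C'}$ contracted by this facet has annihilator $M$, so it lies over a point of $M$. Hence $\cY_C$ and $\cY_{C'}$ are isomorphic over $H\setminus M$.

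Let $P$ be the intersection of the walls through $t$ (with $P=H$ if there are none). Take $v\in P_{\mathbf R}$ and a general ample class $a$. The half-line $\{a+rv;\ r\geq 0\}$ meets no wall through $t$, and it crosses the other walls one at a time. So $a+rv$ is ample on $\cY_t$ for all large $r$, whence $v\cdot\Gamma\geq 0$. Applying this to $-v$ we get $P\cdot\Gamma=0$. Since every wall contains $H_1$ or $H_2$, both $t'$ and $t''$ lie in $P$. Q.E.D.
\gap

For $x,y\in Y$, let $M(\beta;x,y)$ be the coarse moduli space of stable maps of genus $0$ and class $\beta$ which send two marked points to $x$ and $y$. Such maps land in one fibre of $\pi$, so this space is projective.
\gap

{\bf Lemma 9}. {\em If $\beta$ is mixed, then $M(\beta;x,y)$ has no isolated points.}
\gap

{\em Proof}. The canonical bundle of $\cY$ is trivial. By deformation theory (cf. [F-P]), every component of $\overline{M}_{0,2}(\cY,\beta)$ has dimension at least
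$$\dim\cY-3+2=2n+\rho-1.$$
By Lemma 8 these maps lie over the subspace $\{t'\cdot\beta=t''\cdot\beta=0\}$ of $H$, which has dimension $\rho-2$. Each $\cY_t\to\cX'_t$ is a symplectic resolution, hence semismall [Ka 2, Lemma 2.11]. This means that $\dim\cY_t\times_{\cX'_t}\cY_t=2n$. So the image of the evaluation map to $\cY\times\cY$ has dimension at most $2n+\rho-2$. Its fibres therefore have positive dimension at every point. Q.E.D.
\gap

Let $x\neq y$ lie in one fibre of $\pi$. The fibres are rationally chain connected [H-M], so $M(\beta;x,y)$ is nonempty for some $\beta$. We call such a stable map a {\em minimal chain} from $x$ to $y$ if $\theta\cdot\beta$ is as small as possible. Its domain is a chain of rational curves, with the marked points on the two end components and with no contracted component; any other part could be removed. Each subchain is a minimal chain between its ends, which are distinct. Replacing it by another minimal chain with the same ends again gives a minimal chain.

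The second half of the next lemma is a form of a divisor relation of Lee and Pandharipande [L-P].
\gap

{\bf Lemma 10}. {\em Consider a nonconstant family of minimal chains of class $\beta$ from $x$ to $y$, over a smooth complete curve $B$, whose general member is irreducible. Then some member is reducible. For each node $\nu$ of each member, let $\beta_\nu$ be the class of the part between $x$ and $\nu$. There are integers $m_\nu>0$ such that}
$$\sum_\nu m_\nu\,(\chi\cdot\beta_\nu)=0\quad\mbox{\em for all } \chi\in\Lambda \mbox{\em\ with } \chi\cdot\beta=0.$$

{\em Proof}. The first claim is Mori's bend and break. At a node $\nu$ the total space has a singularity of type $A_{m_\nu-1}$. Let $\Sigma\to B$ be its minimal resolution, and let $\sigma_1,\sigma_2$ be the marked sections. The pull-back of $L_\chi$ has degree zero on the general fibre, so it is represented by a divisor $D$ supported in fibres.

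A fibre is a reduced chain $\Gamma_0+\dots+\Gamma_r$, where $\Gamma_0$ meets $\sigma_1$ and $\Gamma_r$ meets $\sigma_2$. If $\delta_k$ is the coefficient of $\Gamma_k$ in $D$, then
$$D\cdot(\Gamma_0+\dots+\Gamma_k)=\delta_{k+1}-\delta_k\qquad(0\leq k<r).$$
Sum over $k$ and over all fibres. The left side gives $\sum m_\nu(\chi\cdot\beta_\nu)$. The right side gives $D\cdot\sigma_2-D\cdot\sigma_1$, which is zero because both sections are mapped to points. Q.E.D.
\gap

{\bf Proposition 11}. {\em Any two distinct points $x,y$ in a fibre of $\pi$ are joined by a minimal chain which consists of curves of type $1$ followed by curves of type $2$. One of the two parts may be empty.}
\gap

{\em Proof}. Call a minimal chain {\em pure} if none of its components is mixed. By Lemmas 9 and 10, a mixed component can be replaced by a reducible minimal chain with the same class and the same ends. The number of components is bounded by the $\theta$-degree. So every minimal chain can be refined in this way to a pure one.

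For a pure chain with components of classes $\beta_1,\dots,\beta_r$, put
$$I=\sum_{j<k}(\theta_2\cdot\beta_j)(\theta_1\cdot\beta_k).$$
Among the pure chains from $x$ to $y$ with the least $I$, choose one with the most components. We must show that $I=0$. Otherwise some component $\Gamma$ of type 2 is directly followed by a component $\Gamma'$ of type 1. Say $\Gamma$ goes from $x'$ to $z$ and $\Gamma'$ from $z$ to $y'$. Let $\beta$ be the class of $\Gamma\cup\Gamma'$.

Neither $\Gamma$ nor $\Gamma'$ moves with its ends fixed. If one did, it would break into curves of its own type, and we would get a longer pure chain with the same $I$. A reducible member of $M(\beta;x',y')$ near $\Gamma\cup\Gamma'$ has two components of the same classes as $\Gamma$ and $\Gamma'$. Its node is mapped to the finite set
$$\varphi_1^{-1}(\varphi_1(x'))\cap\varphi_2^{-1}(\varphi_2(y')),$$
hence to $z$. So $\Gamma\cup\Gamma'$ is isolated among the reducible members. By Lemma 9 it is not isolated in $M(\beta;x',y')$. It therefore belongs to a family as in Lemma 10.

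Apply that lemma to $\chi=(\theta_2\cdot\beta)\theta_1-(\theta_1\cdot\beta)\theta_2$. Since $\chi\cdot\Gamma<0$, some member has a node $\nu$ with $\chi\cdot\beta_\nu>0$. This implies
$$\theta_1\cdot\beta_\nu>0\quad\mbox{and}\quad\theta_2\cdot(\beta-\beta_\nu)>0.$$
Refine this member to a pure chain. In it some curve of type 1 precedes some curve of type 2. So its value of $I$ is less than $(\theta_1\cdot\beta)(\theta_2\cdot\beta)$, which is the value for $\Gamma\cup\Gamma'$. Substitute it for $\Gamma\cup\Gamma'$ in the original chain. The sum of the remaining terms of $I$ does not change, because the class $\beta$ is the same. So $I$ decreases, a contradiction. Q.E.D.
\gap

{\em Proof of} (ii). We have seen that the map is finite. Let $v_1\in V_1$ and $v_2\in V_2$ lie over the same point of $X$. Choose $x\in\varphi_2^{-1}(v_2)$ and $y\in\varphi_1^{-1}(v_1)$. If $x=y$ we are done. Otherwise join them as in Proposition 11, and let $z$ be the point at which the curves of type 1 end and those of type 2 begin. Then $\varphi_2(z)=\varphi_2(x)=v_2$ and $\varphi_1(z)=\varphi_1(y)=v_1$. Q.E.D.
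\gap

\begin{center}
{\bf \S 3. Examples}
\end{center}

{\bf Example 12}. The following resolutions have a conical structure of weight one, so part (i) applies to them.

(a) The cotangent bundle of a flag variety $G/P$, with the scaling of the fibres.

(b) A resolution obtained as a Hamiltonian reduction of $N\oplus N^*$ by a reductive group which has no nonconstant invariants on $N$. One scales $N^*$ (cf. [BPW, \S 2]). For a quiver without loops, an acyclic orientation gives such an $N$. This covers the minimal resolutions of Kleinian singularities and their Hilbert schemes of points. For a hypertoric variety defined by nonzero weights, one chooses the signs of the weights so that they lie in an open half-space.

(c) The resolution of the nilpotent Slodowy slice at an even nilpotent element. The form has Kazhdan weight $2$ and all Kazhdan degrees are even, so they can be halved.
\gap

{\bf Example 13}. Parts (i) and (ii) fail without the symplectic form. Let $W\subset\PP^2\times\PP^2$ be the flag threefold $\sum x_ju_j=0$. Let $Y$ be the total space of
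$$\cO_W(-1,0)^{\oplus 2}\oplus\cO_W(0,-1)^{\oplus 2}.$$
Its canonical bundle is trivial, and it is a small resolution of the cone $X=\Spec\cO(Y)$. Its Cox ring is
$$\C[x_0,x_1,x_2,u_0,u_1,u_2,y_1,y_2,v_1,v_2]\Big/\Big(\sum x_ju_j\Big),$$
where $x$, $u$, $y$, $v$ have classes $(1,0)$, $(0,1)$, $(-1,0)$, $(0,-1)$. So the Mori chambers are the four quadrants. They are cut out by two full lines, exactly as for a product of two Mukai flops. The central fibres of $V_1$ and $V_2$ are both $\PP^2$. But the central fibre of $Y$ is $W$, which is only a divisor in $\PP^2\times\PP^2$.
\gap

\begin{center}
{\bf References}
\end{center}

[ADHL] Arzhantsev, I., Derenthal, U., Hausen, J., Laface, A.: Cox rings, Cambridge Studies in Advanced Mathematics {\bf 144}, Cambridge University Press, 2015

[AFKKZ] Arzhantsev, I., Flenner, H., Kaliman, S., Kutzschebauch, F., Zaidenberg, M.: Flexible varieties and automorphism groups, Duke Math. J. {\bf 162} (2013), 767-823

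[BB] Bia{\l}ynicki-Birula, A.: Some theorems on actions of algebraic groups, Ann. of Math. {\bf 98} (1973), 480-497

[BCHM] Birkar, C., Cascini, P., Hacon, C., McKernan, J.: Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. {\bf 23} (2010), 405-468

[B-G] Bellamy, G., Gannon, T.: Crepant partial resolutions of the nilpotent cone via Hamiltonian reduction, arXiv:2608.25994

[BPW] Braden, T., Proudfoot, N., Webster, B.: Quantizations of conical symplectic resolutions I: local and global structure, arXiv:1208.3863

[EKW] Elizondo, E. J., Kurano, K., Watanabe, K.: The total coordinate ring of a normal projective variety, J. Algebra {\bf 276} (2004), 625-637

[Fu] Fu, B.: Symplectic resolutions for quotient singularities, math/0206288

[F-N] Fu, B., Namikawa, Y.: Uniqueness of crepant resolutions and symplectic singularities, math/0306091

[F-P] Fulton, W., Pandharipande, R.: Notes on stable maps and quantum cohomology, Proc. Sympos. Pure Math. {\bf 62}, Part 2 (1997), 45-96

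[H-M] Hacon, C., McKernan, J.: On Shokurov's rational connectedness conjecture, Duke Math. J. {\bf 138} (2007), 119-136

[H\"o] H\"oring, A.: Uniruled varieties with split tangent bundle, Math. Z. {\bf 256} (2007), 465-479

[Ka 1] Kaledin, D.: On the coordinate ring of a projective Poisson scheme, Math. Res. Lett. {\bf 13} (2006), 99-107

[Ka 2] Kaledin, D.: Symplectic singularities from the Poisson point of view, J. Reine Angew. Math. {\bf 600} (2006), 135-156

[L-P] Lee, Y.-P., Pandharipande, R.: A reconstruction theorem in quantum cohomology and quantum K-theory, Amer. J. Math. {\bf 126} (2004), 1367-1379

[Nag] Nagaoka, T.: The universal covers of hypertoric varieties and Bogomolov's decomposition, arXiv:1910.12066

[Na 1] Namikawa, Y.: Poisson deformations and birational geometry, J. Math. Sci. Univ. Tokyo {\bf 22} (2015), 339-359

[Na 2] Namikawa, Y.: Flops and Poisson deformations of symplectic varieties, Publ. Res. Inst. Math. Sci. {\bf 44} (2008), 259-314

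[Wi] Wierzba, J.: Contractions of symplectic varieties, J. Algebraic Geom. {\bf 12} (2003), 507-534

[Zi] \v{Z}ivanovi\'c, F.: Exact Lagrangians from contracting $\C^*$-actions, arXiv:2206.06361

\end{document}
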